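\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\area}{\mathscr H^2}
\newcommand{\vf}{\mathfrak X}
\newcommand{\eps}{\varepsilon}
\newcommand{\vard}{\mathbf F}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the equivariant index bound]{A short proof of the equivariant index bound\\ for min-max free boundary minimal surfaces}
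\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz proved that the equivariant Simon--Smith min-max procedure with $n$ parameters yields a free boundary minimal surface of equivariant index at most $n$. We give a short proof that never perturbs the metric. One local deformation, obtained from Taylor's formula, gives both stationarity and the index bound. From min-max theory we quote only the regularity and genus theorem for almost minimizing sequences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a new proof of a theorem of Franz \cite[Theorem 1.10]{Fra21}. The theorem concerns the min-max scheme of Simon--Smith \cite{Smi82} and Colding--De Lellis \cite{CDL03}, in the equivariant form developed by Ketover \cite{Ket16a,Ket16b}. It states that sweepouts with $n$ parameters detect a free boundary minimal surface of equivariant index at most $n$.

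Franz follows the strategy that Marques and Neves \cite{MN16} introduced in the Almgren--Pitts theory (see also \cite{Wan22} for compact Lie groups). For a bumpy metric there are countably many minimal surfaces, and a gradient flow pushes the sweepouts away from each one of large index. A general metric is then reached by approximation. With symmetries, this requires an equivariant bumpy metrics theorem, a compactness theorem under equivariant index bounds, and an analysis of the index along the singular locus of the action. In the Almgren--Pitts setting, Y.~Li \cite{Li20}, inspired by Song \cite{Son23}, showed that bumpy metrics can be dispensed with; see also \cite{GT26}. His proof builds a hierarchy of deformations over the skeleta of the parameter space, in which each stage has to keep track of the previous ones.

Our proof needs neither the approximation nor the hierarchy. Near a varifold with $n+1$ negative directions, area is uniformly concave along an $(n+1)$-dimensional family of diffeomorphisms. Along a sweepout, its gradient is a map from $[0,1]^n$ to $\R^{n+1}$. A small perturbation of this map has no zeros, so it selects a direction for every slice. Moving a distance $s$ in that direction lowers the area by $cs^2$, up to an arbitrarily small error. Hence the slices that remain at the critical level have, in the limit, not moved at all, and \emph{the critical set can only shrink}. Such deformations can be applied one after another without interfering, so there is no need to count the unstable surfaces. The same argument removes nonstationary varifolds and thus replaces the pull-tight.

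Several ingredients are borrowed. The family of diffeomorphisms and the dimension count come from \cite{MN16}. Second order deformations near possibly degenerate critical points go back, in Hilbert spaces, to Lazer--Solimini \cite{LS88} and Fang--Ghoussoub \cite{FG94}. Shrinking of the critical set is a familiar property of the pull-tight \cite{Pit81}. The fact that the almost minimizing property in families of annuli survives a diagonal argument is used in both \cite{Li20} and \cite{Fra21}. What we believe to be new is the form of the deformation in Theorem~\ref{thm:deformation}, and the resulting reduction of the index bound to a covering argument.

\subsection{Setting and definitions}

Throughout, $M$ is a compact oriented Riemannian three-manifold with strictly mean convex boundary, and $G$ is a finite group of orientation-preserving isometries of $M$. We fix $n\ge1$ and write $I^n=[0,1]^n$. Surfaces are smooth and properly embedded. The genus of a compact connected surface with $b$ boundary components is defined by $\chi=2-2\genus-b$. For a disconnected surface we add over the components.

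\begin{definition}\label{def:sweepout}
A \emph{$G$-sweepout} is a family $\{\Sigma_t\}_{t\in I^n}$ of $G$-invariant subsets of $M$, called \emph{slices}, that vary continuously as multiplicity one varifolds and are smooth in the following sense. There are finite sets $T\subset I^n$ and $P\subset M$ such that, for $t\notin\partial I^n$:
\begin{itemize}
\item if $t\notin T$, then $\Sigma_t$ is a surface depending smoothly on $t$;
\item if $t\in T$, then $\Sigma_t$ is a surface in $M\setminus P$, and $\Sigma_\tau\to\Sigma_t$ smoothly there as $\tau\to t$.
\end{itemize}
\end{definition}

\begin{definition}
The \emph{$G$-saturation} $\Pi$ of $\{\Sigma_t\}$ consists of the families $\{\Phi_t(\Sigma_t)\}$, where $\Phi\colon I^n\times M\to M$ is smooth, each $\Phi_t$ is a diffeomorphism commuting with $G$, and $\Phi_t=\id$ for $t\in\partial I^n$. We set
\[
W=\inf_{\{\Lambda_t\}\in\Pi}\ \max_{t\in I^n}\area(\Lambda_t),
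\qquad
w_0=\max_{t\in\partial I^n}\area(\Sigma_t).
\]
A sequence $\{\Sigma^j_t\}\in\Pi$ is \emph{minimizing} if $\max_t\area(\Sigma^j_t)\to W$. Slices $\Sigma^j_{t_j}$ of a minimizing sequence form a \emph{min-max sequence} if their areas tend to $W$.
\end{definition}

By composition, applying a map $\Phi$ as above to any member of $\Pi$ gives another member of $\Pi$.

\subsection{Main result}

\begin{theorem}[Franz]\label{thm:main}
Let $\Pi$ be the $G$-saturation of a $G$-sweepout, and suppose that $W>w_0$. Then some min-max sequence $\Sigma^j=\Sigma^j_{t_j}$ converges as varifolds to $\Xi=\sum_{i=1}^k m_i\Xi_i$, where the $m_i$ are positive integers and the $\Xi_i$ are disjoint connected free boundary minimal surfaces. The support of $\Xi$ is $G$-invariant and
\begin{equation}\label{eq:index}
\ind_G(\spt\Xi)\le n.
\end{equation}
Moreover, if $\mathcal O$ and $\mathcal N$ index the orientable and the nonorientable components, then
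\begin{equation}\label{eq:genus}
\sum_{i\in\mathcal O}m_i\genus(\Xi_i)+\sum_{i\in\mathcal N}m_i\Bigl(\genus(\Xi_i)-\frac12\Bigr)
\le\liminf_{j\to\infty}\,\liminf_{\tau\to t_j}\,\genus(\Sigma^j_\tau).
\end{equation}
\end{theorem}

The equivariant index is defined in Section~\ref{sec:index}. The left-hand side of \eqref{eq:index} is the sum of the equivariant indices of the $G$-orbits of components.

\begin{remark}
As in \cite{Fra21}, the regularity and the genus bound for stationary limits of almost minimizing sequences are taken from earlier work. We state this input as Theorem~\ref{thm:regularity}; it says nothing about the index. All other steps, including stationarity and the existence of almost minimizing sequences, are proved below. The assumptions on the dimension, the orientation and the boundary curvature enter only through Theorem~\ref{thm:regularity}.
\end{remark}

\begin{remark}
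With our convention, a nonorientable surface with $q$ cross-caps has genus $q/2$. The second sum in \eqref{eq:genus} is therefore $\frac12\sum m_i(q_i-1)$, as in \cite{Ket16a,Ket19}. The inequality displayed in \cite{Fra21} has $\genus(\Xi_i)-1$ in that sum, and so it follows from \eqref{eq:genus}. If genus is instead taken to count cross-caps, that display should be read with the factor $\frac12$, which appears in the results it quotes and in the later statement \cite[Theorem 1.4]{FS23}.
\end{remark}

\section{Basic notation}

We use the following notation.
\begin{itemize}
\item $\vf(M)$ is the space of smooth vector fields tangent to $\partial M$, and $\vf_G(M)$ is the subspace of $G$-equivariant ones. The flow of $X\in\vf_G(M)$ consists of diffeomorphisms of $M$ commuting with $G$.
\item $\mathcal V$ is the space of $G$-invariant $2$-varifolds in $M$, with the weak topology and a compatible metric $\vard$. It is separable, the mass $\|V\|(M)$ is continuous on it, and closed subsets of bounded mass are compact.
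\item $\delta V(X)$ and $\delta^2V(X)$ are the first and second derivatives at $s=0$ of $\|(\phi_s)_\#V\|(M)$, where $\phi_s$ is the flow of $X\in\vf(M)$. We call $V$ \emph{stationary} if $\delta V(X)=0$ for all $X\in\vf(M)$.
\item The \emph{critical set} $C(S)\subset\mathcal V$ of a minimizing sequence $S=(\{\Sigma^j_t\})_j$ consists of the varifolds of mass $W$ of the form $\lim_k\Sigma^{j_k}_{t_k}$, with $j_k\to\infty$ and $t_k\in I^n$.
\end{itemize}
From now on we assume $W>w_0$.

\section{Equivariant index}\label{sec:index}

Let $\Sigma$ be a compact free boundary minimal surface. If $X\in\vf(M)$ restricts to a normal field $Y$ along $\Sigma$, the second variation formula (see e.g.\ \cite{ACS18}) reads
\[
\delta^2\Sigma(X)=Q^\Sigma(Y):=\int_\Sigma\bigl(|\nabla^\perp Y|^2-\Ric_M(Y,Y)-|A|^2|Y|^2\bigr)+\int_{\partial\Sigma}\mathrm{II}(Y,Y).
\]
Here $A$ is the second fundamental form of $\Sigma$, and $\mathrm{II}(Y,Y)=\langle D_YY,\hat\eta\rangle$ is that of $\partial M$ with respect to the outer unit normal $\hat\eta$. When $\Sigma$ is $G$-invariant, $\ind_G(\Sigma)$ is the largest dimension of a space of $G$-equivariant normal fields on which $Q^\Sigma$ is negative definite.

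\begin{definition}
A varifold $V\in\mathcal V$ is \emph{$(n+1)$-unstable} if there are $X_1,\dots,X_{n+1}\in\vf_G(M)$ such that $\delta^2V(\sum_a v_aX_a)<0$ for all $v\in\R^{n+1}\setminus\{0\}$.
\end{definition}

\begin{lemma}\label{lem:multiplicity}
Let $\Xi=\sum_i m_i\Xi_i\in\mathcal V$, with $m_i$ positive integers and $\Xi_i$ disjoint compact free boundary minimal surfaces. If $\ind_G(\spt\Xi)>n$, then $\Xi$ is $(n+1)$-unstable.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_{n+1}$ be a basis of a space of equivariant normal fields on $\Sigma=\spt\Xi$ on which $Q^\Sigma$ is negative definite. The multiplicity $m$ is a locally constant $G$-invariant function on $\Sigma$, so the fields $m^{-1/2}Y_a$ are smooth and equivariant. They are tangent to $\partial M$ along $\partial\Sigma$, because $\Sigma$ meets $\partial M$ orthogonally. Extend them to fields in $\vf(M)$ and average over $G$ to obtain extensions $X_a\in\vf_G(M)$. For $v\ne0$ and $Y=\sum_av_aY_a$ we get
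\[
\delta^2\Xi\Bigl(\sum_av_aX_a\Bigr)=\sum_im_i\,Q^{\Xi_i}\bigl(m_i^{-1/2}Y\bigr)=Q^\Sigma(Y)<0.\qedhere
\]
\end{proof}

\section{Regularity and genus bound}

\subsection{Slices that are \texorpdfstring{$G$}{G}-almost minimizing in annuli}

The function $d(x,y)=\dist(x,Gy)$ is symmetric and satisfies the triangle inequality. For $0<a<b$ we define the \emph{annulus}
\[
\An(x,a,b)=\{y\in M: a<d(x,y)<b\}.
\]
For small $b$ this is the $G$-orbit of an ordinary annulus centered at $x$. A finite family of concentric annuli $\An(x,a_i,b_i)$ is \emph{admissible} if $a_{i+1}>3b_i$ for each $i$.

\begin{definition}
A slice $\Sigma$ is \emph{$(G,\eps)$-almost minimizing} in a $G$-invariant open set $U$ if there is no smooth isotopy $\{\psi_s\}_{s\in[0,1]}$, commuting with $G$ and compactly supported in $U$, such that $\psi_0=\id$ and
\[
\area(\psi_s(\Sigma))\le\area(\Sigma)+\eps/8\quad\text{for all }s,
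\qquad
\area(\psi_1(\Sigma))\le\area(\Sigma)-\eps.
\]
A sequence of slices $\Sigma^j$ is \emph{$G$-almost minimizing in small annuli} if there are positive numbers $\eps_j\to0$ and a $G$-invariant function $r\colon M\to(0,\infty)$ with the following property. For any $x\in M$ and $0<a<b\le r(x)$, the slice $\Sigma^j$ is smooth and $(G,\eps_j)$-almost minimizing in $\An(x,a,b)$ for all large $j$.
\end{definition}

The next two lemmas are versions of the Almgren--Pitts argument (cf.\ \cite[Chapter 4]{Pit81} and \cite[Appendix]{CGK18}). We arrange it so that the constant $1/8$ of \cite{CDL03} works for every $n$. Set $N=3^n$.

\begin{lemma}\label{lem:pitts}
Let $\eps>0$ satisfy $W-N\eps>w_0$, and let $\{\Lambda_t\}\in\Pi$ satisfy $\max_t\area(\Lambda_t)\le W+\eps$. Then some slice of area at least $W-N\eps$ is $(G,\eps)$-almost minimizing in at least one member of every admissible family of $N^2$ annuli.
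\end{lemma}

\begin{proof}
The set $K=\{t:\area(\Lambda_t)\ge W-N\eps\}$ is compact and disjoint from $\partial I^n$. Suppose that for each $t\in K$ there is an admissible family of $N^2$ annuli, in none of which $\Lambda_t$ is $(G,\eps)$-almost minimizing.

Divide this family into $N$ blocks of $N$ consecutive annuli. The annuli spanned by the blocks form an admissible family $\mathcal A_t$ with $N$ members. Within a block, run the $N$ given isotopies one after another. Their supports are disjoint, so the changes of area add up. The resulting isotopy never raises the area of $\Lambda_t$ by more than $\eps/8$, and it ends by lowering it by at least $N\eps$. By continuity, $t$ has an open neighborhood $O_t\subset I^n\setminus\partial I^n$ such that each of the $N$ isotopies $\psi$ so obtained satisfies, for $\tau\in O_t$ and $s\in[0,1]$,
\begin{equation}\label{eq:isotopy}
\area(\psi_s(\Lambda_\tau))<\area(\Lambda_\tau)+\tfrac12\eps,
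\qquad
\area(\psi_1(\Lambda_\tau))<\area(\Lambda_\tau)-(N-\tfrac12)\eps.
\end{equation}

Consider those cubes $Q_z=z+(-\ell,\ell)^n$, $z\in\ell\Z^n$, that meet $K$. For $\ell$ small, each lies in some $O_t$; give it the corresponding list $\mathcal A_t$. Each cube meets at most $N-1$ others. We claim that one annulus can be chosen from each list so that intersecting cubes receive disjoint annuli.

Among all annuli in the lists of the cubes not yet served, take one with the least outer radius $b$ and assign it to its cube. Its $d$-diameter is at most $2b$. Points in two different members $i<i'$ of any remaining list are at $d$-distance greater than $a_{i'}-b_i>2b_i\ge2b$. So the chosen annulus meets at most one member of each remaining list. Delete that member from the lists of the adjacent cubes, and repeat. Each list loses at most $N-1$ of its $N$ members, so every cube is eventually served. This proves the claim.

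Let $\psi^z$ be the isotopy in the annulus assigned to $Q_z$. Choose a smooth function $\varphi_z\colon\R^n\to[0,1]$, supported in $Q_z$ and equal to $1$ on $z+[-\ell/2,\ell/2]^n$. Let $\Phi_t$ be the composition, in a fixed order, of the maps $\psi^z_{\varphi_z(t)}$. Then $\{\Phi_t(\Lambda_t)\}\in\Pi$. For each $t$, at most $N$ factors differ from the identity, and they have disjoint supports. If $t\notin K$, then \eqref{eq:isotopy} gives
\[
\area(\Phi_t(\Lambda_t))<W-N\eps+\tfrac12N\eps<W.
\]
If $t\in K$, then $\varphi_z(t)=1$ for some $z$, and since $N\ge3$,
\[
\area(\Phi_t(\Lambda_t))<W+\eps-(N-\tfrac12)\eps+\tfrac12(N-1)\eps=W-(\tfrac12N-1)\eps<W.
\]
This contradicts the definition of $W$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\Sigma^j$ be a min-max sequence and let $\eps_j\to0$. Suppose that $\Sigma^j$ is $(G,\eps_j)$-almost minimizing in at least one member of every admissible family of $N^2$ annuli. Then a subsequence is $G$-almost minimizing in small annuli.
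\end{lemma}

\begin{proof}
Say that $j$ \emph{fails} in $U$ if $\Sigma^j$ is not $(G,\eps_j)$-almost minimizing in $U$. Failure passes to larger sets. Let $\mathcal D$ be the family of annuli with rational radii and centers in a fixed countable dense set. After passing to a diagonal subsequence, in each member of $\mathcal D$ either all large $j$ fail or only finitely many do.

Fix $x$, and suppose there are annuli $\An(x,a,b)$, with $b$ arbitrarily small, in each of which infinitely many $j$ fail. Some member of $\mathcal D$ lies between $\An(x,a,b)$ and $\An(x,a/2,2b)$, so all large $j$ fail in $\An(x,a/2,2b)$. We can choose $N^2$ of these larger annuli to form an admissible family, which contradicts the hypothesis. Hence there is $r(x)>0$, depending only on $Gx$, such that only finitely many $j$ fail in each $\An(x,a,b)$ with $b\le r(x)$.

For large $j$, the slice $\Sigma^j$ has area greater than $w_0$, so it has at most $|P|$ singular points. Along a subsequence, these accumulate only on a finite set $P_\infty$. Decrease $r(x)$ so that $r(x)<d(x,p)$ for all $p\in P_\infty\setminus Gx$. Then each of the annuli above has closure disjoint from $P_\infty$, and $\Sigma^j$ is smooth in it for large $j$.
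\end{proof}

\subsection{Limits of \texorpdfstring{$G$}{G}-almost minimizing sequences}

We quote the following result.

\begin{theorem}[Regularity and genus bound]\label{thm:regularity}
Let $\Sigma^j=\Sigma^j_{t_j}$ be a min-max sequence that is $G$-almost minimizing in small annuli and converges to a stationary varifold $\Xi$. Then $\Xi=\sum_{i=1}^km_i\Xi_i$, with positive integers $m_i$ and disjoint compact connected free boundary minimal surfaces $\Xi_i$, and \eqref{eq:genus} holds.
\end{theorem}

The regularity is \cite[Theorem 7.1]{CDL03} in the interior and \cite[Proposition 4.11]{Li15} at the boundary. The genus bound is due to De Lellis--Pellandini \cite{DLP10} and, with multiplicities, to Ketover \cite[Theorem 1.2 and Remark 1.3]{Ket19}. The equivariant versions are in \cite[Sections 4 and 5]{Ket16a} and \cite[Section 7]{Ket16b}; see also the account in \cite[Part II]{Fra22}. Ketover formulates his results for one-parameter sweepouts of closed manifolds and of the ball, but this part of the theory involves only the sequence $\Sigma^j$. We invoke it in the same generality as \cite[Section 5.3]{Fra21}.

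\section{Deformation theorem}

\begin{theorem}\label{thm:deformation}
Let $V\in\mathcal V$ have mass $W$, and suppose that $V$ is nonstationary or $(n+1)$-unstable. Then $V$ has an open neighborhood $B\subset\mathcal V$ with the following property: for every minimizing sequence $S$ there is a minimizing sequence $\tilde S$ with
\[
C(\tilde S)\subset C(S)\setminus B.
\]
\end{theorem}

\begin{proof}
If $V$ is nonstationary, put $p=1$ and choose $X_1\in\vf(M)$ with $\delta V(X_1)<0$. Since $V$ is $G$-invariant, averaging $X_1$ over $G$ does not change $\delta V(X_1)$, so we may take $X_1\in\vf_G(M)$. Otherwise put $p=n+1$ and let $X_1,\dots,X_p$ be as in the definition of $(n+1)$-unstable.

For $v\in\R^p$, let $F_v$ be the time-one flow of $X_v=\sum_av_aX_a$. For $Z\in\mathcal V$, set
\[
f_Z(v)=\|(F_v)_\#Z\|(M)=\int J_\pi F_v(x)\,dZ(x,\pi),
\]
where $J_\pi$ is the Jacobian along the plane $\pi$. The integrand is smooth and the Grassmann bundle of $M$ is compact. Hence $f_Z(v)$ and its derivatives in $v$ are jointly continuous in $(Z,v)$. Since $s\mapsto F_{sv}$ is the flow of $X_v$, we have $Df_V(0)[v]=\delta V(X_v)$ and $D^2f_V(0)[v,v]=\delta^2V(X_v)$. So there are $c,\rho\in(0,1)$ and an open neighborhood $\mathcal U$ of $V$ such that, for all $Z\in\mathcal U$ and $|v|\le\rho$,
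\begin{equation}\label{eq:derivatives}
f_Z'(v)\le-c\quad\text{if }p=1,
\qquad
D^2f_Z(v)\le-2c\,\mathrm{Id}\quad\text{if }p=n+1.
\end{equation}
We may assume that all varifolds in $\mathcal U$ have mass greater than $w_0$. Let $B$ be an open neighborhood of $V$ with $\overline B\subset\mathcal U$. None of these choices depends on $S=(\{\Sigma^j_t\})_{j\ge1}$.

\smallskip
\emph{Step 1: the direction.} We claim that for each $j$ there is a smooth map $u_j\colon I^n\to\R^p$ with $|u_j|=1$ and
\begin{equation}\label{eq:direction}
\area\bigl(F_{su_j(t)}(\Sigma^j_t)\bigr)\le\area(\Sigma^j_t)+\frac1j-cs^2
\qquad\text{whenever }\Sigma^j_t\in\mathcal U,\ 0\le s\le\rho.
\end{equation}
If $p=1$, take $u_j=1$ and use \eqref{eq:derivatives} together with $s\ge s^2$.

If $p=n+1$, consider the continuous map $g\colon I^n\to\R^{n+1}$ given by $g(t)=\nabla f_{\Sigma^j_t}(0)$. Choose a smooth map $h\colon I^n\to\R^{n+1}$ with $\max|g-h|<1/j$. The image of $h$ has measure zero in $\R^{n+1}$. After adding a small constant vector, we may therefore assume that $h$ vanishes nowhere. Put $u_j=-h/|h|$. Then
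\[
\langle g,u_j\rangle=-|h|+\langle g-h,u_j\rangle\le1/j.
\]
For $Z=\Sigma^j_t\in\mathcal U$, Taylor's formula and \eqref{eq:derivatives} give
\[
f_Z(su_j(t))\le f_Z(0)+s\langle g(t),u_j(t)\rangle-cs^2,
\]
and \eqref{eq:direction} follows.

\smallskip
\emph{Step 2: the new sweepouts.} The sets $\{t:\Sigma^j_t\in\overline B\}$ and $\{t:\Sigma^j_t\notin\mathcal U\}$ are closed and disjoint, and the second contains $\partial I^n$. Choose a smooth function $s_j\colon I^n\to[0,\rho]$ equal to $\rho$ on the first set and to $0$ on the second. Define
\[
\tilde\Sigma^j_t=F_{s_j(t)u_j(t)}(\Sigma^j_t).
\]
Then $\{\tilde\Sigma^j_t\}\in\Pi$. By \eqref{eq:direction}, and trivially where $s_j=0$,
\begin{equation}\label{eq:key}
\area(\tilde\Sigma^j_t)+c\,s_j(t)^2\le\area(\Sigma^j_t)+\frac1j
\qquad\text{for all }t\in I^n.
\end{equation}
In particular $\tilde S=(\{\tilde\Sigma^j_t\})_j$ is minimizing.

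\smallskip
\emph{Step 3: the new critical set.} Let $Z\in C(\tilde S)$, so that $\tilde\Sigma^j_{t_j}\to Z$ along a subsequence and $\area(\tilde\Sigma^j_{t_j})\to W$. The right-hand side of \eqref{eq:key} is at most $W+o(1)$, which forces $s_j(t_j)\to0$. The diffeomorphisms $F_{s_j(t_j)u_j(t_j)}$ therefore converge smoothly to the identity, and so $\Sigma^j_{t_j}\to Z$ as well. Thus $Z\in C(S)$. If $Z$ belonged to the open set $B$, we would have $s_j(t_j)=\rho$ for all large $j$ in the subsequence, a contradiction.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal B\subset\mathcal V$ be the set of varifolds of mass $W$ that are nonstationary or $(n+1)$-unstable. Since $\mathcal V$ is a separable metric space, $\mathcal B$ is covered by countably many open sets $B_1,B_2,\dots$ having the property in Theorem~\ref{thm:deformation}. (The empty set has this property, so we may take the list to be infinite.)

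Fix $j\ge1$. Start from any minimizing sequence and apply Theorem~\ref{thm:deformation} with $B_1,\dots,B_j$ in turn. The critical set never grows, so we obtain a minimizing sequence $S_j=(\{\Lambda^l_t\})_l$ with
\[
C(S_j)\cap(B_1\cup\dots\cup B_j)=\emptyset.
\]
For large $l$, apply Lemma~\ref{lem:pitts} to $\{\Lambda^l_t\}$ with $\eps=\max_t\area(\Lambda^l_t)-W+1/l$, which tends to $0$ as $l\to\infty$. The resulting slices have areas tending to $W$, so a subsequence of them converges to some $V_j\in C(S_j)$. Taking one sufficiently late term, we find a sweepout $\{\Sigma^j_t\}\in\Pi$, a slice $\Sigma^j=\Sigma^j_{t_j}$ and a number $\eps_j\in(0,1/j)$ such that
\[
W-N\eps_j\le\area(\Sigma^j)\le\max_t\area(\Sigma^j_t)\le W+\eps_j,
\qquad
\vard(\Sigma^j,V_j)<1/j,
\]
and $\Sigma^j$ is $(G,\eps_j)$-almost minimizing in at least one member of every admissible family of $N^2$ annuli.

Now let $j\to\infty$. The sweepouts $\{\Sigma^j_t\}$ form a minimizing sequence, and $\Sigma^j$ is a min-max sequence. Along a subsequence, $\Sigma^j$ and $V_j$ converge to the same varifold $\Xi\in\mathcal V$, of mass $W$. Each $B_i$ is open and $V_j\notin B_i$ for $j\ge i$, so $\Xi$ lies in no $B_i$. Hence $\Xi\notin\mathcal B$: it is stationary and not $(n+1)$-unstable.

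By Lemma~\ref{lem:small}, a further subsequence is $G$-almost minimizing in small annuli. Theorem~\ref{thm:regularity} then gives $\Xi=\sum_im_i\Xi_i$ and the genus bound \eqref{eq:genus}. The support of $\Xi$ is $G$-invariant because $\Xi\in\mathcal V$, and Lemma~\ref{lem:multiplicity} gives $\ind_G(\spt\Xi)\le n$.
\end{proof}

\end{document}
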